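# Complete Productivity Inference for Nested Corecursion: A Sharp Threshold at Logarithmic Lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** A checker for corecursive definitions should accept many definitions and ask little of its user. Exact automatic checking is known for stream functions whose recursive calls are not nested. For nested calls, existing methods are incomplete or, like Coco, ask the user to supply the productivity of each function.

We determine how far exact automation extends for first-order definitions. The deciding quantity is the *lookahead* of the functions that surround a recursive call: the number of input levels beyond $n$ that they need in order to produce $n$ levels. If the lookahead is $o(\log n)$, a single algorithm decides productivity and infers the required annotations, with no restriction on nesting or mutual recursion. If lookahead $\varepsilon\log n$ is allowed, for any $\varepsilon>0$, productivity is $\Pi^0_1$-complete, even for stream programs that never branch on data.

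The algorithm rests on a structure theorem. In a productive program, sublogarithmic lookahead is in fact bounded, and it forces every principal productivity to be ultimately periodic or sublinear.

## 1 Introduction

Before a proof assistant admits a corecursive definition, it must know that the definition determines a value. Syntactic guardedness establishes this automatically but rejects many natural definitions. Contraction arguments [4] cover far more, at the price of a separate proof for each definition. Compositional methods try to have both advantages. AmiCo [1] records which functions are *friends*, meaning that $n$ levels of input determine $n$ levels of output. Coco, by Kim, Nam and Hur [12], records a quantitative relation between input and output levels and computes it through function combinators.

The step that remains manual is recursion itself. To obtain the productivity of a corecursive function in Coco, the user states the expected answer and the system checks it. Inferring the answer is the first open direction listed in [12]. Behind it lies a general question: for which definitions can reasoning about levels be both complete and automatic?

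### 1.1 Coco and the data-oblivious approach

We write $::$ for the stream constructor $\mathtt{scons}$, and $x_1,x_2$ for $\mathtt{shead}\,x$ and $\mathtt{shead}(\mathtt{stail}\,x)$. Consider
$$
\begin{aligned}
\mathtt{mix}(x)&=(x_1+x_2)::x_1::\mathtt{mix}(\mathtt{mix}(\mathtt{stail}^2x)),\\
\mathtt{s1}&=1::0::\mathtt{mix}(\mathtt{mix}(\mathtt{s1})),\qquad\quad \mathtt{s2}=1::\mathtt{mix}(\mathtt{s2}).
\end{aligned}
$$
The first two equations have unique solutions. The third has none, since the second element of $\mathtt{s2}$ would be its own successor.

**Problem with integer productivities.** The function $\mathtt{mix}$ needs at most $n+1$ inputs for $n$ outputs. However, assuming a bound $n+k$ for the two recursive calls yields only $n+2k$ for the body. No such bound can therefore be verified compositionally. Even if $n+1$ were granted, it would not suffice to accept $\mathtt{s1}$.

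**Solution in Coco.** The bound $2\lceil n/2\rceil$ is preserved by the body, and it separates $\mathtt{s1}$ from $\mathtt{s2}$. Coco's formalism can express this bound, but the user has to discover it.

**Problem with the data-oblivious approach.** Endrullis, Grabmayer and Hendriks [6] compute exact bounds of this kind for *flat* stream functions, whose rules have no nested calls. They also treat *friendly nesting*, in which each step consumes at most one element and produces at least one, but there they give up optimality. The function $\mathtt{mix}$ belongs to neither class.

### 1.2 Challenges and Our Approach

Nesting turns the analysis into a system of nested recurrences, such as $X(n)=X(X(n-2))+2$. Their solutions need not be periodic, and they can depend on earlier values at unbounded distance. This raises three questions.

1. What can the productivity of a nested definition look like?
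2. When can it be inferred, and the definition accepted or rejected, without help?
3. Where does this become impossible?

We answer them in terms of the lookahead $\lambda(n)$ of the functions applied around a recursive call or inside its arguments (Definition 3.4). All other functions may consume their inputs at any rate.

1. **Structure (Theorem 5.2).** If a program is productive and $\lambda(n)=o(\log n)$, then each principal productivity is ultimately periodic or $o(n)$. In particular, $\lambda$ is bounded.
2. **Automation (Theorem 6.2).** One algorithm decides productivity of all programs with $\lambda(n)=o(\log n)$. It is given neither annotations nor a bound on $\lambda$. When it accepts, it returns a certificate checkable in Presburger arithmetic.
3. **Sharpness (Theorem 7.1).** For each $\varepsilon>0$, productivity is $\Pi^0_1$-complete for programs with $\lambda(n)\le\varepsilon\log_2n+2$. No effective checker that is sound for unique solvability accepts all the productive ones.

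A caveat is that productivity here is the level-based notion, which disregards the values of data. It implies unique solvability, but a definition may also be uniquely solvable for reasons that levels cannot see. The lower bound holds for both notions.

**Outline.** §2 describes the main ideas. §3 defines programs and their principal productivities. §4 and §5 prove the structure theorem for linear and nested recursion. §6 derives the algorithms, and §7 proves the lower bound. §8 gives examples, §9 discusses related work, and §10 lists limitations.

## 2 Key Ideas

**Demand equations.** For each parameter $X$ of a defined function, let $X(n)$ be the input depth needed for output depth $n$. A path from the root of the body to that parameter gives a composite of such maps, and $X(n)$ is the maximum over all paths. For $\mathtt{mix}$ this gives $X(1)=X(2)=2$ and the recurrence of §1.2.

**Cuts.** Suppose that no map raises a level by more than $K$. A composite whose result lies well above a level $c$ then never passes below $c$. What happens above $c$ is therefore governed by the points at which each map first reaches $c,c+1,\dots,c+O(K)$. If these points are not too far from $c$, a typical cut has only $2^{O(K)}$ possible profiles. Sublogarithmic lookahead provides more cuts than that, so a profile repeats and a periodic pattern appears.

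**Separating scales.** The difficulty is that the *lag* $n-X(n)$ is unrestricted. A map could fall far behind, catch up later, and destroy the pattern. We find a long window in which each lag is either moderate or enormous. The maps of moderate lag become periodic in the window, and by monotonicity they never again fall below that pattern. If one of the others could catch up, the same pattern would let it gain forever, and its lookahead would be linear.

**A queue inside the lookahead.** For the lower bound, a map stores a bit at level $n$ by taking the value $n$ or $n-1$. Composition is then conjunction, and maximum is disjunction. Stepping back $\ell$ levels, reading a bit and stepping forward again implements a queue of length $\ell$. A queue of logarithmic length is enough for an unbounded computation.

## 3 Corecursive Programs

### 3.1 Demands

Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$. A *demand* is a monotone map $\varphi:\mathbb N\to\overline{\mathbb N}$ with $\varphi(0)=0$, extended by $\varphi(\infty)=\sup_n\varphi(n)$. Its *rate* is $\rho(\varphi)=\limsup_n\varphi(n)/n$. When rates are finite, the rate of a composite is at most the product of the rates.

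A demand is *periodic* if it is finite on $\mathbb N$ and, for some $p\ge1$ and $d\ge0$, satisfies $\varphi(n+p)=\varphi(n)+d$ for all large $n$. A *unit* is a periodic demand of rate $1$. Periodic demands have finite descriptions and are effectively closed under composition and maximum. Inequalities between them are Presburger sentences.

### 3.2 Sorts and Programs

A *sort* is a nonempty set with equivalences $\equiv_n$, $n\in\mathbb N$, where $\equiv_0$ is total and $\equiv_{n+1}$ refines $\equiv_n$. We require every decreasing sequence of classes, one from each $\equiv_n$, to have exactly one common point. We let $\equiv_\infty$ be equality. Coinductive types of polynomial functors are sorts under equality up to depth $n$. An ordinary data type is a sort in which $\equiv_n$ is equality for $n\ge1$.

A *library function* $g:T_1\times\dots\times T_k\to T$ comes with periodic demands $\delta_1,\dots,\delta_k$ that are *valid*:
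$$
x_i\equiv_{\delta_i(n)}y_i\ \text{ for all } i\quad\Longrightarrow\quad g(\vec x)\equiv_n g(\vec y).
$$
This is the uniform productivity of [12], taken separately in each argument. The *stream library* uses three demands, all $0$ at $0$ and given for $n\ge1$ by
$$
\mathsf{one}(n)=1,\qquad \mathsf{dec}(n)=n-1,\qquad \mathsf{inc}(n)=n+1 .
$$
It consists of $\mathtt{scons}$ with demands $(\mathsf{one},\mathsf{dec})$, $\mathtt{shead}$ with $\mathsf{one}$, $\mathtt{stail}$ with $\mathsf{inc}$, and data operations with $\mathsf{one}$ in every argument.

A *program* is a finite system of well-sorted equations $f(x_1,\dots,x_k)=t_f$, with $k\ge0$. Each body $t_f$ is an arbitrary term built from the parameters, library functions and defined functions.

We evaluate programs in the manner of Kahn [11]. An *approximation* of depth $m\in\overline{\mathbb N}$ is a pair of $m$ and a class of $\equiv_m$. Approximations are ordered by increasing the depth and shrinking the class, and they form a complete partial order. On arguments of depths $m_i$, a library function returns its value at the largest depth $n$ such that $\delta_i(n)\le m_i$ for all $i$. This operation is continuous, so every program has a least solution on approximations. The program is *productive* if each defined function returns infinite depth on arguments of infinite depth.

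### 3.3 Demand Equations

A *letter* is an argument position of a function. Positions of library functions carry their given demands. Positions of defined functions are the *unknowns*.

A path from the root of a body spells a word of letters. If the path $w$ in $t_f$ ends at the parameter in position $X$, we call $X\to w$ a *production*. If it ends at an occurrence of a defined function $g$, we draw an edge from $f$ to $g$ with label $w$. A *cycle word* is the label of a simple cycle in this graph, read from any of its vertices.

Let $U$ assign a demand to each unknown. We write $w^U$ for the composite of the demands of the letters of $w$, applied from left to right. The *demand equations* are
$$
U_X=\max_{X\to w}w^U ,
$$
where an empty maximum is $0$. We call $U$ a *supersolution* if $\ge$ holds and a *subsolution* if $\le$ holds. By continuity, the iterates $D^0=0,D^1,\dots$ of these equations converge to a solution $D$, which is the least supersolution. Each $D^k$ is periodic and computable.

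For $n,n'\in\mathbb N$, we say that $(f,n)$ *calls* $(g,n')$, written $(f,n)\succ_U(g,n')$, if some edge $w$ from $f$ to $g$ has $1\le n'\le w^U(n)$.

**Lemma 3.1.** *The relation $\succ_U$ is well-founded if and only if $w^U(n)<n$ for every cycle word $w$ and every $n\ge1$. In that case the level has decreased whenever a chain of calls returns to the same function.*

*Proof.* If $w^U(n)\ge n$, continuity gives finite positive levels along the cycle that lead from $(f,n)$ back to $(f,n)$. Conversely, assume the inequalities. By monotonicity, deleting a simple cycle from a closed walk cannot lower the demand of its label. Repeated deletion leaves a simple cycle with the same base point. So the level decreases around every closed walk, and all chains are finite. ∎

**Theorem 3.2 (Principal Productivity).**

1. *If $U$ is a supersolution and $\succ_U$ is well-founded, then the program is productive. It has exactly one solution in total functions, and the demands $U$ are valid for that solution.*
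2. *If the program is productive, then $D$ is finite on $\mathbb N$ and $\succ_D$ is well-founded. A function returns depth at least $n$ exactly when each of its positions $X$ receives depth at least $D_X(n)$. Every subsolution is at most $D$.*

*Proof.* (1) Since $D\le U$, we may assume $U=D$. We show by induction on $(f,n)$ that the demands of $f$ at $n$ are finite and suffice for output depth $n$. Going down a path of $t_f$, each letter is applied at a finite level, by the induction hypothesis. Going back up, the subterm at path $w$ has depth at least $w^D(n)$. This proves productivity, validity and the existence of a total solution. Every finite iterate of the program approximates every total solution, which gives uniqueness.

(2) Output depths depend only on input depths. Let $d_f$ be the resulting function for the least solution, and $d_f^k$ the one for its $k$-th iterate. These functions are continuous and preserve binary minima of tuples, because those of the library do. By productivity there is thus a least tuple $E_f(n)$ on which $d_f\ge n$, and it is finite.

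If $t_f$ has depth at least $n$, its subterm at path $w$ has depth at least $w^E(n)$. Taking arguments of depths $E_f(n)$ shows that $E$ is a supersolution, so $D\le E$.

Since $d^k\le d$, the same descent applies to the iterates. Thus $d_f^{k+1}(\vec\infty)\ge n$ implies $d_g^k(\vec\infty)\ge w^D(n)$ for each edge $w$ from $f$ to $g$. The least $k$ with $d_f^k(\vec\infty)\ge n$ therefore decreases along $\succ_D$. Hence $\succ_D$ is well-founded, and the proof of (1) gives $E=D$.

Finally, let $U$ be a subsolution. We prove $U_X(n)\le D_X(n)$ by induction along $\succ_D$. The hypothesis gives $u^U(n)\le u^D(n)$ for successive prefixes $u$ of each production of $X$, and the claim follows. ∎

We call $D$ the *principal productivity* of the program.

**Corollary 3.3.** *A program is unproductive if and only if $w^{D^k}(n)\ge n$ for some cycle word $w$, some $k$ and some $n\ge1$. In particular, productivity is in $\Pi^0_1$.*

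We call such a triple $(w,k,n)$ a *refutation*.

### 3.4 Lookahead

From now on we write $X(n)$, $w(n)$ and $\succ$ for $D_X(n)$, $w^D(n)$ and $\succ_D$. If $X$ is a position of $f$, then $(X,n)$ stands for $(f,n)$.

A production is *live* if it contains no library letter with a bounded demand. An unknown *depends* on the unknowns in its live productions. A *component* is a strongly connected component of this relation.

**Definition 3.4.** A letter is *nested* if it occurs in $u$ or $v$ for some live production $X\to uYv$ with $Y$ in the component of $X$. The *lookahead* of the program is
$$
\lambda(n)=\max\big(\{0\}\cup\{a(m)-m : a\text{ nested},\ m\le n\}\big).
$$
The program is *sublogarithmic* if $\lambda(n)=o(\log n)$.

If a live production of $X$ has two occurrences of letters from the component of $X$, then all its letters are nested.

In §4 and §5 the program is productive. A production $w$ *attains* $X(n)$ if $w(n)=X(n)$. The *levels* of $w=a_1\cdots a_k$ at $n$ are $n_0=n$ and $n_i=a_i(n_{i-1})$. If $a_i$ is an unknown, then $(X,n)\succ(a_i,m)$ for all $1\le m\le n_{i-1}$.

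## 4 Linear Recursion

### 4.1 Link Graph

A *shift* of period $p$ is a monotone map $\hat u:\mathbb Z\to\mathbb Z$ with $\hat u(n+p)=\hat u(n)+p$. Each unit agrees with a unique shift at all large arguments.

Let $S$ be a set of unbounded unknowns. A *link* is a production $X\to uYv$ with $X,Y\in S$, together with shifts such that $\hat u\le u$ and $\hat v\le v$ at all large arguments. In a *unit link*, $u$ and $v$ are units and $\hat u,\hat v$ are their shifts.

Given finitely many links with a common period $p$, the *link graph* has vertex set $S\times(\mathbb Z/p)^2$. For each link and all $n,m\in\mathbb Z$ it has an edge
$$
(X,\,n,\,\hat v(m))\longrightarrow(Y,\,\hat u(n),\,m),\qquad\text{with gains}\quad \alpha=n-\hat u(n),\quad\beta=\hat v(m)-m .
$$
The gains depend only on residues, so the graph is finite. Gains are added along paths.

**Lemma 4.1 (Potential).**

1. *Every cycle has $\alpha>0$. If it passes through $X$, then $X(n)\ge(\beta/\alpha)n-O(1)$. We call $\beta/\alpha$ its ratio.*
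2. *Let $s>0$ be at least the ratio of every simple cycle. There is a function $\pi$ on vertices, with $0\le\pi\le|S|p^2\max_{\mathrm{edges}}|\beta-s\alpha|$, such that every path satisfies $\beta-s\alpha\le\pi(\mathrm{start})-\pi(\mathrm{end})$. Define the excess*
$$
e_s(X,n)=X(n)-sn-\pi(X,n,X(n)).
$$
*Then $e_s(X,n)\le e_s(Y,\hat u(n))$ whenever a link satisfies $X(n)=\hat v(Y(\hat u(n)))$.*
3. *Let $C$ be a constant. Suppose that for all $X\in S$ and all large $n$, either $X(n)\le sn+C$, or $e_s(X,n)\le e_s(Y,n')$ for some $Y\in S$ with $(X,n)\succ(Y,n')$. Then $X(n)\le sn+O(1)$ for all $X\in S$.*

*Proof.* (1) Let the cycle start at $(X,i,j)$, and take large $n\equiv i$ and $m\equiv j$ modulo $p$. Its links give a chain of calls from $(X,n)$ to $(X,n-\alpha)$, so $\alpha>0$. They also show that $X(n)\ge m$ implies $X(n+\alpha)\ge m+\beta$. Both gains are multiples of $p$. If $\beta>0$, we start from such a pair with $X(n)\ge m$, which exists because $X$ is unbounded, and iterate. Monotonicity then gives the bound. For $\beta\le0$ the bound is trivial.

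(2) No cycle has positive weight $\beta-s\alpha$. Let $\pi$ be the largest weight of a path, possibly empty, that starts at the given vertex. The claim about $e_s$ is the path inequality for one edge.

(3) Follow the calls until the level is small or the first alternative holds. The excess does not decrease on the way, and it is bounded above at the end. ∎

### 4.2 Periodicity

**Lemma 4.2 (Linear Recursion).** *Let all unknowns of $S$ have rate $r\in(0,\infty)$. Suppose that each of their productions has rate below $r$, or is periodic of rate $r$, or is a unit link within $S$. Then all unknowns of $S$ are periodic.*

*Proof.* Call a production of the first kind *minor* and one of the second kind a *source*. Let $S_0\subseteq S$ consist of the $X$ for which $X(n)-rn$ is not bounded below. Its members have no sources, and their links stay in $S_0$. By Lemma 4.1(1), all cycles over $S_0$ have ratio below $r$. Choose a positive $s<r$ above the ratios of the simple cycles and the rates of the minor productions. By Lemma 4.1(2,3), the members of $S_0$ have rate at most $s$. So $S_0$ is empty.

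The same argument applied to $S$ shows that there is a source or a cycle of ratio $r$. Hence $r$ is rational. No cycle has ratio above $r$, so Lemma 4.1(2,3) with $s=r$ gives $X(n)=rn+O(1)$ on $S$. In particular, minor productions do not attain $X(n)$ for large $n$.

Let $p$ be a common period of the sources and units. Choose $q_0\ge1$ such that $q_0$ and $rq_0$ are multiples of $p$. Let $C$ bound $|u(n)-n|$ over all links. As $c$ ranges over the large multiples of $q_0$, the tuple
$$
\big(X(c+j)-rc\big)_{X\in S,\ -C\le j<0}
$$
takes finitely many values. So it agrees at some large $c$ and $c+q$.

Induction along $\succ$ now gives $X(n+q)=X(n)+rq$ for all $n\ge c-C$. For $n<c$ this is the choice of $c$ and $q$. For $n\ge c$, the sources satisfy the identity, and each link satisfies
$$
v(Y(u(n+q)))=v(Y(u(n))+rq)=v(Y(u(n)))+rq. \qquad ∎
$$

## 5 Nested Recursion

### 5.1 Unit Rate

**Lemma 5.1 (Nested Recursion).** *Let every $X\in S$ have rate $1$ and satisfy $X(n)\le n+o(\log n)$. Suppose that each production of each $X\in S$ has rate below $1$ or is a composite of members of $S$ and units. Then all unknowns of $S$ are periodic.*

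*Proof.* A periodic member of $S$ is a unit and can be removed from $S$. So we assume that $S$ is nonempty and has no periodic member, and derive a contradiction.

Call productions of rate below $1$ *minor* and the others *main*. Write each main production as a composite of at most $L$ *factors*, where $L\ge1$ and each factor is a member of $S$ or a unit. Levels will refer to these factors. Let $p$ be a common period of the unit factors, and put
$$
\sigma=|S|,\qquad\theta=\sigma\big(1+(6\sigma+1)L\big)+1,\qquad\gamma=2\theta+5 .
$$
For an integer $K$, let $M_{\sigma+1}=2^K$ and $M_j=2M_{j+1}^\gamma$ for $0\le j\le\sigma$. Then $\log M_0=O(K)$. For every sufficiently large $K$ we therefore have the following.

- $X(n)\le n+K$ for $X\in S$ and $n\le(\sigma+2)M_0$.
- Each unit factor moves every level by at most $K$ and equals its shift from $M_0$ on.
- Each minor production satisfies $w(n)\le n-M_1^{\gamma-1}$ for $n\ge M_0$.

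Fix such a $K$. All numerical estimates below hold once $K$ is large in terms of $\sigma$, $L$ and $p$.

**Step 1: separating the lags.** The *lag* of $X$ at $n$ is $n-X(n)$. Choose a set $F\subseteq S$ of the largest possible size $j$ with this property: at some level
$$
i_1\in[(\sigma+2-j)M_0,\ (\sigma+2)M_0],
$$
all members of $F$ have lag at least $M_j$. The empty set qualifies. Put
$$
A=S\setminus F,\qquad M=M_{j+1},\qquad i_0=i_1-M^\gamma,\qquad I=[i_0,i_1].
$$
Then $M\ge2^K$ and $i_0\ge(\sigma+1-j)M_0\ge M_0$. By monotonicity, members of $F$ have lag at least $M^\gamma$ throughout $I$. By maximality of $j$, members of $A$ have lag below $M$ throughout $I$.

Call a main production *pure* if it has no factor in $F$. Let $n\in I'=[i_0+LM,\,i_1-LM]$. The levels of a main production at $n$ are at most $n+LK$, and they stay in $I$ until a factor in $F$ is applied. So a pure production satisfies $|w(n)-n|\le LM$, and every other production satisfies $w(n)\le n-M^{\gamma-1}$. Consequently, members of $F$ have no pure productions, and on $I'$ the values of members of $A$ are attained by pure productions.

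**Step 2: a repeated cut.** For $X\in A$ let $X^-(m)=\min\{n:X(n)\ge m\}$. For $m\in[i_0,i_1-M]$ we have $m-K\le X^-(m)\le m+M$.

Put $W=LK$ and $R=M^\theta$. Consider the $R$ *cuts* $c=i_0+LM+iW$, for $0\le i<R$. The *profile* of $c$ consists of $c\bmod p$ and the numbers $X^-(c+k)-c$, for $X\in A$ and $0\le k<W$.

For each $X\in A$, the differences $X^-(c+W)-X^-(c)$ sum over all cuts to at most $RW+M+K\le3RW$. So for at least $R/2$ cuts, all these differences are at most $6\sigma W$. A nondecreasing sequence of $W$ integers with a given first term and total increase at most $6\sigma W$ can be chosen in at most $2^{(6\sigma+1)W}$ ways. Since $2^W\le M^L$, these cuts have at most
$$
p\,\big(3M\cdot2^{(6\sigma+1)W}\big)^\sigma\le p\,3^\sigma M^{\theta-1}<R/2
$$
profiles. Hence two cuts $c$ and $c+q$ have the same profile. Here $p$ divides $q$ and $0<q\le M^{\theta+1}$.

Consider the pairs $(X,n)$ with $X\in A$ that are reachable, by zero or more calls to factors of pure productions, from a pair of level at most $i_1-M^2$. Each such call raises the level by at most $LK$. By Lemma 3.1, a chain can reach a new highest level only at the first occurrence of an unknown. So these pairs have level at most $i_1-M^2+\sigma LK\le i_1-LM$.

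For these pairs, and for $(d,\tau)$ equal to $(c,q)$ or $(c+q,-q)$, we claim:
$$
m\ge d\ \text{ and }\ X(n)\ge m\quad\Longrightarrow\quad X(n+\tau)\ge m+\tau .\tag{1}
$$
We use induction along $\succ$. If $m<d+W$, the claim follows from the equality of profiles. Otherwise $n\ge m-K\ge d$, so $n\in I'$ and a pure production $a_1\cdots a_k$ attains $X(n)$. Its last level is at least $d+LK$, so all its levels $n_i$ are at least $d$. Then $a_i(n_{i-1}+\tau)\ge n_i+\tau$, by the induction hypothesis if $a_i\in A$ and by periodicity if $a_i$ is a unit. Composing these inequalities proves (1).

Let $J=[c+M,\ i_1-M^2-q]\subseteq I'$. Its length is at least $M^\gamma/2$. The two instances of (1) give $X(n+q)=X(n)+q$ for all $X\in A$ and $n\in J$.

Let $\hat X$ be the shift of period $q$ that agrees with $X$ on $J$. Then $|\hat X(n)-n|\le M$ everywhere. For a composite $w$ of members of $A$ and units, let $\hat w$ be the composite of their shifts. We have
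$$
\hat X=\max\{\hat w : X\to w\text{ pure}\}\qquad\text{on }\mathbb Z,\tag{2}
$$
because this holds at all points of $J$ at distance at least $LM$ from its ends, and these points cover a period.

**Step 3: a permanent lower bound.** We claim that $X(n)\ge\hat X(n)$ for all $X\in A$ and $n\ge\min J$. This holds on $J$. For $n>\max J$ we use induction along $\succ$. By (2), $\hat X(n)=\hat w(n)$ for a pure production $w=a_1\cdots a_k$. Let $n_i$ and $\hat n_i$ be the levels of $w$ and $\hat w$. All $\hat n_i$ are at least $n-LM\ge\min J$. If $n_{i-1}\ge\hat n_{i-1}$, then
$$
n_i\ge a_i(\hat n_{i-1})\ge\hat n_i ,
$$
because $a_i$ is a unit or $(X,n)\succ(a_i,\hat n_{i-1})$. Hence $X(n)\ge n_k\ge\hat X(n)$.

**Step 4: no member of $F$ catches up.** Consider the main productions $X\to uYv$ with $X\in F$ in which $Y$ is the only factor from $F$. By Step 3, the shifts $\hat u,\hat v$ make them links of period $q$. All members of $F$ have rate $1$, so every cycle has ratio at most $1$. Lemma 4.1(2) with $s=1$ gives a potential with $0\le\pi\le P$, where $P=2\sigma q^2LM$. Put
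$$
H=2P+(L+2)M\le M^{\gamma-1}.
$$
We prove, for all $n\ge\min J$,
$$
X(n)=\hat X(n)\quad(X\in A),\qquad\qquad e_1(X,n)\le-H\quad(X\in F).\tag{3}
$$
The second condition follows from a lag of at least $H$, and it implies a lag of at least $H-P$. Both conditions hold on $J$.

Let $n>\max J$, and use induction along $\succ$. We may assume $X(n)>n-H$. For $X\in A$ this follows from Step 3, and for $X\in F$ there is otherwise nothing to prove. So $X(n)$ is attained by a main production $w$.

Each factor of $w$ raises its level by at most $M$. At levels from $\min J$ on this follows from the induction hypothesis, and at lower levels from the choice of $K$. All levels of $w$ therefore exceed $n-H-LM\ge\min J$. Hence factors in $A$ act as their shifts, and each factor in $F$ lowers the level by at least $H-P$.

- Let $X\in A$. A factor in $F$ would give $X(n)\le n+LM-(H-P)<n-M$, contrary to Step 3. So $w$ is pure, and $X(n)=\hat w(n)\le\hat X(n)$ by (2). Step 3 gives equality.
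- Let $X\in F$. Two factors in $F$ would give $X(n)\le n+LM-2(H-P)\le n-H$, and $w$ is not pure by Step 1. So $w$ is a link and $X(n)=\hat v(Y(\hat u(n)))$. Then $e_1(X,n)\le e_1(Y,\hat u(n))\le-H$.

This proves (3).

**Step 5: the contradiction.** By (3), the members of $A$ are periodic, so $A$ is empty. Thus every member of $S$ eventually has lag at least $H-P\ge2^K$. Since $K$ can be arbitrarily large, all lags tend to infinity. In particular, every main production has a factor in $S$.

The main productions with exactly one such factor are unit links. By Lemma 4.1(1), their cycles have ratio below $1$. Choose $s\in(0,1)$ above the ratios of the simple cycles and the rates of the minor productions, and form the excess $e_s$.

Write any other main production as $X\to uYv$, with $Y$ its first factor in $S$. Then $u$ is a unit and $v(m)-m\to-\infty$. If this production attains $X(n)$ and $m=Y(u(n))$, then
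$$
e_s(X,n)-e_s(Y,u(n))=v(m)-m+O(1).
$$
This is negative for large $n$, because $m\to\infty$. So Lemma 4.1(3) applies, and every member of $S$ has rate at most $s<1$. This is the required contradiction. ∎

### 5.2 Structure of Principal Productivities

**Theorem 5.2 (Structure).** *In a productive sublogarithmic program, every unknown is periodic or has rate $0$. Consequently, $\lambda$ is bounded.*

*Proof.* We use induction on components. Let $\mathcal X$ be a component, and assume the claim for all unknowns outside $\mathcal X$ on which it depends. Every nested letter has rate at most $1$. If a nested letter $a$ is periodic or has rate $0$, then $a(n)\le n+O(1)$. This last observation also yields the second assertion of the theorem.

*Rates are finite.* Call a live production *linear* if it has exactly one occurrence of a letter from $\mathcal X$. For some constant $C$, every linear production $X\to uYv$ has $u(n),v(n)\le n+C$. Every other production is $O(n)$. Indeed, it is bounded, or has no letter from $\mathcal X$, or consists of nested letters.

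Starting from $(X,n)$, follow attaining linear productions for as long as possible. By Lemma 3.1, the levels stay at most $n+|\mathcal X|C$ and no pair repeats. So the chain has $O(n)$ steps. Each step adds at most $C$ to the value, and the value at the end is $O(n)$. Thus $X(n)=O(n)$.

*Positive rates.* We treat the positive rates $r$ occurring in $\mathcal X$ in decreasing order. Let $S_r$ be the set of members of $\mathcal X$ of rate $r$. Let $w$ be a production of rate $r$ of a member of $S_r$. It is live and its letters have positive rates, so its letters outside $\mathcal X$ are periodic.

If $w$ has no letter from $\mathcal X$ of rate at most $r$, then $w$ is periodic. Otherwise $w=uYv$ with $Y\in\mathcal X$ and $\rho(Y)\le r$. The letters of $uv$ are nested, so they have rate at most $1$. Since $\rho(w)=r$, they all have rate exactly $1$, and $Y\in S_r$.

- If $r>1$, then $Y$ is not nested, so $uv$ has no letter from $\mathcal X$. Thus $w$ is a unit link, and Lemma 4.2 applies to $S_r$.
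- If $r<1$, the letters of rate $1$ are already known to be units. Again Lemma 4.2 applies.
- If $r=1$, let $S'$ consist of the $X\in S_1$ with $X(n)\le n+o(\log n)$. It contains every nested member of $S_1$. Suppose $w=uYv$ is a production of $X\in S'$. If $w$ is not linear, all its letters from $\mathcal X$ are nested and so lie in $S'$. If $w$ is linear, then $u,v$ are units and $v(Y(u(n)))\le X(n)$, so $Y\in S'$. Hence Lemma 5.1 applies to $S'$. The members of $S_1\setminus S'$ are not nested, so they occur in such a $w$ only when it is a unit link. Lemma 4.2 now applies to $S_1\setminus S'$. ∎

## 6 Inference and Automation

### 6.1 Certificates

A *certificate* is a periodic supersolution $U$ such that $w^U(n)<n$ for every cycle word $w$ and every $n\ge1$. Being a certificate is decidable. By Lemma 3.1 and Theorem 3.2, a certificate proves that the program has a unique solution and that the demands $U$ are valid for it.

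Since $D$ need not be periodic, we must replace its sublinear parts by periodic bounds that the equations preserve.

**Lemma 6.1.** *Consider a productive sublogarithmic program, and let $0<\varepsilon<1$. There is a constant $C$ such that, for every large $N$, there are a certificate $U$ and a periodic subsolution $U^-$ with these properties:*

1. *$U$ agrees with $D$ on $[0,N]$;*
2. *$U_X=U^-_X=D_X$ whenever $X$ is periodic;*
3. *$U_X(n)\le\varepsilon n+C$ for all other $X$.*

*Proof.* Let $Z$ be the set of nonperiodic unknowns. They are unbounded, and by Theorem 5.2 they have rate $0$. In this proof, a link is a production $X\to uYv$ in which $X,Y\in Z$ lie in the same component and all letters of $uv$ are units.

*Weights.* Number the components $1,\dots,k$ so that dependencies never increase the number. For a small rational $\delta\in(0,\varepsilon]$, give each $X\in Z$ in component $i$ the weight $\varepsilon_X=\delta^{k+1-i}$. Give every other letter its rate as weight, and multiply weights along words. If $\delta$ is small enough, the following hold.

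- **(a)** Each production or cycle word with a letter in $Z$ has weight below $1$ and below every positive rate of an unknown.
- **(b)** Each production of $X\in Z$ that is not a link has weight below $\varepsilon_X$.

Property (a) is immediate. For (b), a production with a bounded letter has weight $0$. Any other production of $X$ is live, and it contains a letter of $Z$ because its rate is $0$. If such a letter lies in the component of $X$, the remaining letters are nested. They then have weight at most $1$, with equality only for units. Otherwise the letter lies in a lower component and has weight at most $\delta\varepsilon_X$.

*Bounds for the links.* For $X\in Z$ and $n\in\mathbb Z$, let $V_X(n)$ be the maximum of
$$
\hat v_1\big(\cdots\hat v_l\big(\lceil\varepsilon_X\,\hat u_l(\cdots\hat u_1(n))\rceil\big)\big)
$$
over all sequences of $l\ge0$ consecutive links starting at $X$. All cycles have ratio at most $0$, by Lemma 4.1(1). So Lemma 4.1(2) with $s=\varepsilon_X$ gives
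$$
\varepsilon_Xn\le V_X(n)\le\varepsilon_Xn+O(1).
$$
The map $V_X$ is monotone, and $V_X(n)\ge\hat v(V_Y(\hat u(n)))$ for each link. Also $V_X(n+q)=V_X(n)+\varepsilon_Xq$ whenever $q$ and $\varepsilon_Xq$ are multiples of the common period of the shifts.

*The certificate.* Close the set of all pairs of level at most $N$ under calls. The result is finite by König's lemma. It has the form $\{(X,n):n\le N_X\}$ with $N_X\ge N$. Put
$$
U_X(n)=\begin{cases}V_X(n)&\text{if }X\in Z\text{ and }n>N_X,\\ X(n)&\text{otherwise.}\end{cases}
$$
For large $N$ and $X\in Z$ we have $X\le V_X$ on $[N/2,\infty)$. So $U_X$ is a periodic demand, and $U_X\le V_X$ on that interval. Properties 1 and 3 hold. Each production or cycle word $w$ satisfies $w^U(n)\le\mathrm{weight}(w)\,n+C'$, with $C'$ independent of $N$.

We check that $w^U(n)\le U_X(n)$ for each production $X\to w$. If $n\le N_X$, the evaluation stays in the closed set, so $w^U(n)=w(n)$. Let $n>N_X$, with $N$ large.

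- If $X\in Z$, use the inequality for $V$ when $w$ is a link, and (b) otherwise.
- If $X$ is periodic and unbounded, use (a) when $w$ has a letter in $Z$. Otherwise $w^U=w^D$.
- If $X$ is bounded, take $N$ above all finite levels of $w$ at $\infty$. Since $U$ and $D$ also agree at $\infty$, we get $w^U(n)\le w^U(\infty)=w(\infty)\le X(\infty)=X(n)$.

A cycle word with no letter in $Z$ is unchanged. For any other cycle word, (a) gives $w^U(n)<n$ beyond a threshold independent of $N$. Below that threshold, $w^U(n)=w(n)<n$ for positive $n$ once $N$ is large. So $U$ is a certificate.

*The subsolution.* Put $U^-_X(n)=X(\min(n,N_X))$ for $X\in Z$, and $U^-_X=D_X$ otherwise. The demand equations hold for $n\le N_X$. If $X\in Z$ or $X$ is bounded, then $U_X^-$ is constant from $N_X$ on, and monotonicity gives the subsolution inequality there. For the remaining $X$ and large $n$, the value $X(n)$ is attained by a production of positive rate. Such a production has no letter in $Z$, so it is unchanged. ∎

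### 6.2 Algorithms

**Theorem 6.2 (Complete Automation).** *There are algorithms for the following tasks that are correct whenever they stop, and that stop on every sublogarithmic program.*

1. *Decide productivity, returning a certificate or a refutation.*
2. *Given a productive program, an unknown $X$ and a periodic demand $\varphi$, decide whether $D_X\le\varphi$.*
3. *Given a productive program and a rational $\varepsilon>0$, return a certificate $U$ in which each $U_X$ is proved equal to $D_X$ or has rate at most $\varepsilon$.*

*Moreover, given an arbitrary program and $K\in\mathbb N$, it is decidable whether the program is productive with $\lambda\le K$.*

*Proof.* For (1), enumerate certificates and refutations in parallel. Lemma 6.1 and Corollary 3.3 show that one is found.

For (2), search in parallel for a certificate with $U_X\le\varphi$ and for $k,n$ with $D^k_X(n)>\varphi(n)$. The second search succeeds if $D_X\not\le\varphi$. Suppose $D_X\le\varphi$. If $X$ is periodic, Lemma 6.1 supplies the certificate directly. Otherwise $X$ is unbounded, so $\rho(\varphi)>0$. Apply the lemma with $\varepsilon<\rho(\varphi)$ and with $N$ so large that $\varepsilon n+C\le\varphi(n)$ for $n>N$.

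For (3), search for a certificate $U$ and a periodic subsolution $U^-$ such that each $X$ has $U_X=U_X^-$ or $\rho(U_X)\le\varepsilon$. They exist by Lemma 6.1, and $U^-\le D\le U$ by Theorem 3.2.

For the last claim, note that the set of nested letters is computable. Run three searches in parallel: for a refutation, for an iterate $D^k$ under which a nested letter exceeds $n+K$ somewhere, and for a certificate under which none does. If the first two fail, the program is productive and sublogarithmic. Lemma 6.1 then makes the third succeed, as in (2). ∎

## 7 Logarithmic Lookahead

**Theorem 7.1 (Sharpness).** *Fix $\varepsilon>0$. From a two-counter machine $\mathcal M$ one can compute a program over streams of natural numbers, with data operations $0$, $1$ and $+$, such that:*

1. *every letter satisfies $a(n)\le n+\varepsilon\log_2n+2$ for $n\ge1$;*
2. *if $\mathcal M$ does not halt from zero counters, the program is productive;*
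3. *if $\mathcal M$ halts, the program has no solution in total functions.*

Halting of two-counter machines is $\Sigma^0_1$-complete [14]. With Corollary 3.3, productivity of these programs is therefore $\Pi^0_1$-complete. Also, no recursively enumerable set of uniquely solvable programs contains all the productive ones. The rest of this section proves the theorem.

### 7.1 A Slow Queue Machine

Choose an integer $B\ge3$ with $1/\log_2B\le\varepsilon$. We simulate $\mathcal M$ with a finite control and a queue. Each cell holds one bit of each counter and one base-$B$ digit of a clock. The least significant cell is at the front, and the last cell is marked.

Step $1$ writes a single marked zero cell. Each later step is a *read*, which removes the front cell and appends an updated copy, or a *stall*, which only appends a cell. Every pass through the queue adds $1$ to the clock. When the clock overflows, the last cell is copied without its mark and a stall appends a marked zero cell. The next pass then also executes one instruction of $\mathcal M$, or idles if $\mathcal M$ has halted.

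Increments, decrements and zero tests each take one pass. At queue length $\ell$ at most $\ell-1$ instructions have been executed, so the counters fit. The length stays at $\ell$ for $B^\ell$ passes, so after step $n$ it is at most $1+\log_Bn$. Steps $2$ and $3$ are reads, and no two stalls are consecutive.

Let $z(n)$ record the cell written at step $n$ and the resulting control state. These records form a finite set. Each record is *reading* or *stalling*, according to the step that follows it. Let $\mathrm{back}(n)$ be the number of reads up to step $n$. Let $\mathrm{fwd}(m)$ be the step of the $m$-th read, with $\mathrm{fwd}(0)=0$.

The $m$-th read removes the cell written at step $m$. So there are finite tables $\mathrm{rd}$ and $\mathrm{st}$ such that, for $n\ge2$,
$$
z(n)=\begin{cases}\mathrm{rd}\big(z(n-1),\,z(\mathrm{back}(n))\big)&\text{if }z(n-1)\text{ is reading},\\ \mathrm{st}\big(z(n-1)\big)&\text{if }z(n-1)\text{ is stalling}.\end{cases}
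$$
For $m\ge1$, the difference $\mathrm{fwd}(m)-m$ is the queue length after step $\mathrm{fwd}(m)\le2m$. Hence $\mathrm{fwd}(m)\le m+\log_Bm+2$.

### 7.2 Encoding by Demands

Let $x,y,y'$ range over records. We use the following productions.
$$
\begin{array}{rcll}
\mathsf{Sig}_x&\to&\mathsf{dec}\\
\mathsf{Sig}_x&\to&\mathsf{one}&\text{if }x=z(1)\\
\mathsf{Sig}_x&\to&\mathsf{dec}\ \mathsf{Sig}_y\ \mathsf{inc}&\text{if }y\text{ is stalling and }\mathrm{st}(y)=x\\
\mathsf{Sig}_x&\to&\mathsf{dec}\ \mathsf{Sig}_y\ \mathsf{inc}\ \mathsf{Back}\ \mathsf{Sig}_{y'}\ \mathsf{Fwd}\quad&\text{if }y\text{ is reading and }\mathrm{rd}(y,y')=x\\
\mathsf{Read}&\to&\mathsf{dec}\ \mid\ \mathsf{dec}\ \mathsf{Sig}_y\ \mathsf{inc}&\text{for reading }y\\
\mathsf{Stall}&\to&\mathsf{dec}\ \mid\ \mathsf{dec}\ \mathsf{Sig}_y\ \mathsf{inc}&\text{for stalling }y\\
\mathsf{Back}&\to&\mathsf{dec}\ \mathsf{one}\ \mid\ \mathsf{Read}\ \mathsf{dec}\ \mathsf{Back}\ \mathsf{inc}\\
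\mathsf{Fwd}&\to&\mathsf{one}\ \mathsf{inc}\ \mid\ \mathsf{dec}\ \mathsf{Fwd}\ \mathsf{inc}\ \mathsf{Stall}\ \mathsf{inc}\\
\mathsf{Halt}&\to&\mathsf{dec}\ \mid\ \mathsf{Sig}_x&\text{for }x\text{ in which }\mathcal M\text{ has halted}
\end{array}
$$

To realize them as a program, first define
$$
s\oplus s'=(\mathtt{shead}\,s+\mathtt{shead}\,s')::(\mathtt{stail}\,s\oplus\mathtt{stail}\,s'),\qquad
\mathtt{hold}(s)=\mathtt{shead}\,s::\mathtt{hold}(s).
$$
These functions are productive. Both positions of $\oplus$ have the identity as demand, and $\mathtt{hold}$ has demand $\mathsf{one}$. Read $\mathsf{dec}$, $\mathsf{inc}$ and $\mathsf{one}$ as the stream functions $s\mapsto0::s$, $\mathtt{stail}$ and $\mathtt{hold}$. Read a word $a_1\cdots a_k$ as the term $a_1(\cdots a_k(s))$. Each unknown above becomes a unary stream function whose body is the $\oplus$-sum of its productions.

The *signal* of a set $Q$ of positive integers is the demand with value $n$ on $Q$ and $n-1$ at all other $n\ge1$.

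**Lemma 7.2.** *This program is productive. Its principal productivity has $\mathsf{Back}=\mathrm{back}$ and $\mathsf{Fwd}=\mathrm{fwd}$. The demands $\mathsf{Sig}_x$, $\mathsf{Read}$, $\mathsf{Stall}$ and $\mathsf{Halt}$ are the signals of the steps with record $x$, the reads, the stalls, and the steps at which $\mathcal M$ has halted.*

*Proof.* Let $U$ be the stated assignment. We first check that it solves the demand equations. Say that a demand bounded by the identity *holds* at $n\ge1$ if it fixes $n$. A composite of two such demands holds at $n$ exactly when both do.

The word $\mathsf{dec}\ \mathsf{Sig}_y\ \mathsf{inc}$ is bounded by the identity. It holds at $n$ exactly when $n\ge2$ and $z(n-1)=y$. The map $\mathrm{fwd}$ is strictly increasing, and $\mathrm{fwd}(\mathrm{back}(n))\le n$, with equality for $n\ge1$ exactly at reads. So $\mathsf{Back}\ \mathsf{Sig}_{y'}\ \mathsf{Fwd}$ is bounded by the identity. It holds at $n$ exactly when step $n$ is a read and $z(\mathrm{back}(n))=y'$. This verifies the equations of all the signals.

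For $\mathsf{Back}$, the values at $1$ and $2$ are $0$ and $1$. At a read $n\ge3$, the second production gives $\mathrm{back}(n-1)+1$. At a stall $n$, it gives $\mathrm{back}(n-2)+1$, since $n\ge4$. Both values equal $\mathrm{back}(n)$.

For $\mathsf{Fwd}$, the value at $1$ is $2$. For $m\ge2$, put $n=\mathrm{fwd}(m-1)+1$. The second production gives $n+1$ if step $n$ is a stall and $n$ otherwise. This is $\mathrm{fwd}(m)$.

Next we rank the pairs:

| Pair | Rank |
|---|---|
| $(\mathsf{Read},n)$, $(\mathsf{Stall},n)$ | $4n$ |
| $(\mathsf{Back},n)$ | $4n+1$ |
| $(\mathsf{Fwd},m)$ | $4\,\mathrm{fwd}(m)+1$ |
| $(\mathsf{Sig}_x,n)$ | $4n+2$ |
| $(\mathsf{Halt},n)$ | $4n+3$ |

Every call among these pairs lowers the rank, because $\mathrm{back}(n)<n$, $\mathrm{fwd}(\mathrm{back}(n))\le n$ and $\mathrm{fwd}(m-1)+1\le\mathrm{fwd}(m)$. The functions $\oplus$ and $\mathtt{hold}$ call only themselves, at lower levels. So $\succ_U$ is well-founded. By Theorem 3.2, the program is productive and $U=D$. ∎

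*Proof of Theorem 7.1.* Add the equations
$$
\mathtt{ones}=1::\mathtt{ones},\qquad \mathtt{s}=\mathtt{ones}\oplus\mathsf{Halt}(\mathtt{s}).
$$
They have no parameters, so they leave $D$ unchanged. Lemma 7.2 and the bound on $\mathrm{fwd}$ give claim 1. The new cycle words have demands $\mathsf{dec}$ and $\mathsf{Halt}$. If $\mathcal M$ never halts, both equal $n-1$, which gives claim 2.

For claim 3, index streams from $1$. In the unique solution of the program of Lemma 7.2, the $n$-th element of $X(s)$ is at least the $X(n)$-th element of $s$ whenever $X(n)\ge1$. This holds for the three basic stream functions. It passes to composites, and a sum of naturals dominates each summand, so it follows by induction along $\succ$. If $\mathcal M$ has halted at step $n$, then $\mathsf{Halt}(n)=n$. A solution would then satisfy $\mathtt s_n\ge1+\mathtt s_n$, which is impossible. ∎

## 8 Examples

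### 8.1 Corecursive Function $\mathtt{mix}$

The recursive production of $\mathtt{mix}$ is $X\to\mathsf{dec}\ \mathsf{dec}\ X\ X\ \mathsf{inc}\ \mathsf{inc}$. The others have maximum $2$ for $n\ge1$. The demand $2\lceil n/2\rceil$ solves the equation. The cycle words $\mathsf{dec}\ \mathsf{dec}$ and $\mathsf{dec}\ \mathsf{dec}\ X$ then lower every positive level, so this demand is principal and $\lambda\le1$. The cycle word $\mathsf{dec}\ \mathsf{dec}\ X\ X$ of $\mathtt{s1}$ also lowers every positive level. The cycle word $\mathsf{dec}\ X$ of $\mathtt{s2}$ fixes $2$, which gives a refutation.

### 8.2 Corecursive Function $\mathtt{bfs}$

The breadth-first labelling example of [1, 12] returns a tree and a stream. Treat the inner streams as data, and give the tree constructor the demands $(\mathsf{one},\mathsf{dec},\mathsf{dec})$. The stream and tree results then have the live productions
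$$
X\to\mathsf{dec}\ X\ X\ \mathsf{inc},\qquad Y\to\mathsf{dec}\ Y\ \mathsf{inc}\ \mid\ \mathsf{dec}\ Y\ X\ \mathsf{inc}.
$$
The remaining productions have demand $\mathsf{one}$. Both principal productivities are the identity. Theorem 6.2(3) infers this annotation, which is supplied by hand in [12].

### 8.3 A Sublinear Productivity

Let
$$
\mathtt{dup}(s)=\mathtt{shead}\,s::\mathtt{shead}\,s::\mathtt{dup}(\mathtt{stail}\,s),\qquad
\mathtt{slow}(s)=\mathtt{shead}\,s::\mathtt{dup}(\mathtt{slow}(\mathtt{stail}\,s)).
$$
Here $\lambda\le1$. The demand of $\mathtt{slow}$ satisfies $X(n)=X(\lfloor n/2\rfloor)+1$, so $X(n)=\lfloor\log_2n\rfloor+1$. The second alternative of Theorem 5.2 is therefore needed.

### 8.4 Flat and Friendly Nesting Specifications

The rules of [6] can be read as equations. Express patterns by $\mathtt{shead}$ and $\mathtt{stail}$, and pass every data argument through a data operation. Express a choice of rule by a library conditional with demands $(\mathsf{one},\mathrm{id},\mathrm{id})$.

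In a rule without nesting, only these library letters can be nested. For friendly rules, the identity is a supersolution. So both classes have $\lambda\le1$ and fall under the total procedure of Theorem 6.2. This includes functions that discard every second element, because a function does not become nested merely by calling itself once.

## 9 Related Work

Quantitative productivity analysis goes back to Wadge's cycle sum test [19] and to Sijtsma [16]. Telford and Turner [18] use integer offsets, sized types [10] use affine bounds, and Buchholz [2] allows arbitrary moduli. Our demands are the time warps of Guatto [9], and our library interface follows Coco [12]. The material of §3.1–3.3 adapts these familiar ideas to first-order recursion. Cerda and Dal Lago [5] characterize productive $\lambda$-terms by intersection types, but that property is undecidable.

The closest positive results are those of Endrullis, Grabmayer, Hendriks, Isihara and Klop [8, 6]. Exact data-oblivious analysis by periodically increasing functions is their idea. To our knowledge, Theorems 5.2 and 6.2 are the first exact results of this kind that allow unrestricted nesting of recursive calls. Their algorithms also handle a productive root that uses unproductive auxiliary functions. We require every definition to be productive, as a proof assistant does.

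Productivity of lazy stream specifications is $\Pi^0_2$-complete [7]. That proof relies on evaluating later elements before earlier ones, and its programs are flat when evaluated by prefixes. Theorem 7.1 concerns the level-based analysis itself.

Demand equations resemble the summaries of one-dimensional pushdown vector addition systems [13], with $\mathsf{one}$ acting as a reset. Schmitz and Zetzsche [15] prove coverability undecidable in the presence of resets. They check a monotone computation by running it forward and backward, and our word $\mathsf{Back}\ \mathsf{Sig}\ \mathsf{Fwd}$ uses the same principle. Their encoding multiplies and divides, which would give at least linear lookahead. Celaya and Ruskey [3] simulate tag systems by a nested recurrence, using subtraction of recursive values, which demands cannot express.

Counting cut profiles is a form of the crossing argument behind the gap theorems for small space [17]. The additional obstacle here is that lags are unbounded, so a cut does not by itself have finitely many states. Steps 1, 3 and 4 of Lemma 5.1 deal with this.

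## 10 Limitations and Future Work

**Running time.** The algorithms enumerate certificates and have not been implemented. When no bound on $\lambda$ is given, possible divergence outside the sublogarithmic class is unavoidable. To see this, let the queue of §7 stop growing when $\mathcal M$ halts, and let $\mathsf{Halt}$ record only acceptance. Rejecting machines then give productive programs and accepting machines give unproductive ones, all with bounded lookahead. No total algorithm separates these two sets of machines. We leave open the complexity of the problem when a bound $K$ is given.

**Higher-order and indexed definitions.** Our programs are first-order and have one level per argument. Coco also supports levels indexed by infinite sets, which it uses for functions such as $\mathtt{filter}$. The threshold proved here does not address those definitions.

**Integration with a proof assistant.** Certificates are Presburger statements, so an untrusted procedure could find them. Only Lemma 3.1 and Theorem 3.2(1) would need to be formalized. The proofs in this paper have not been mechanized.
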